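\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FA}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Rational Boone--Higman Embeddings of Automaton Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every automaton group embeds into a finitely presented simple
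subgroup of the asynchronous rational group of Grigorchuk, Nekrashevych and
Sushchanski\u\i. The automaton group need not be contracting or finitely
presented. The proof constructs a group of transducers with an infinite supply
of auxiliary tracks, in which a finite set of relations suffices to carry out
induction along the input. A group of rearrangements of an infinitely branching
forest then provides the simple envelope.
\end{abstract}

\tableofcontents

\section*{Introduction}

A homeomorphism of the Cantor set is \newword{rational} if it can be computed by
a finite transducer, which reads one digit at a time and responds to each with a
finite word. These homeomorphisms make up the \newword{rational group}~$\R$ of
Grigorchuk, Nekrashevych and Sushchanski\u\i~\cite{GNS}. A transducer that always
responds with exactly one letter is \newword{synchronous}. By an
\newword{automaton group} we mean any finitely generated group of synchronous
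rational homeomorphisms, over any finite alphabet.

The group $\R$ is simple, but it is not finitely generated~\cite{BHM}. Belk,
Bleak and Matucci showed that it contains every hyperbolic group~\cite{BBM}, and
their action was the starting point for the proof that hyperbolic groups embed
into finitely presented simple groups~\cite{BBMZ}. Further subgroups of $\R$ are
found in~\cite{Continuous}. It is natural to ask whether one can always get from
a finitely generated group of transducers to a finitely presented simple group
without leaving~$\R$. We show that one can whenever the transducers are
synchronous.

\begin{theorem}\label{thm:Main}
Every automaton group embeds into a finitely presented simple subgroup of~$\R$.
\end{theorem}

The simple group depends on very little. If $\K$ is a finite set of finite simple
groups, we say that a finite monoid has \newword{type $\K$} if every simple group
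dividing it belongs to~$\K$. For a finite alphabet $A$, let $\FA_\K(A)$ be the
group of homeomorphisms $g$ of $A^\omega$ such that $g$ and $g^{-1}$ are computed
by synchronous transducers whose transition monoids have type~$\K$. Every
automaton group lies in some $\FA_\K(A)$, so Theorem~\ref{thm:Main} is a
consequence of the following.

\begin{theorem}\label{thm:Uniform}
For each finite set $\K$ of finite simple groups, there is a finitely presented
simple group $S_\K\leq\R$ that contains a copy of $\FA_\K(A)$ for every finite
alphabet~$A$.
\end{theorem}

Finitely presented simple groups of transducers go back to Thompson's group~$V$,
to Scott's groups containing $\mathrm{GL}_n(\mathbb{Z})$~\cite{Scott}, and to
R\"over's group containing the Grigorchuk group~\cite{Rover}. The general
construction behind these combines a self-similar group with a Higman--Thompson
group. The result is finitely presented if the self-similar group is
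contracting~\cite{Nek} or is itself finitely presented~\cite{Scott,SWZ}, and
Zaremsky has obtained finitely presented simple envelopes for all finitely
presented self-similar groups in this way~\cite{Zar}. In both cases the
hypothesis supplies a finite set of relations from which the others follow. An
arbitrary automaton supplies nothing of the kind, and its word problem can be
PSPACE-complete~\cite{WW}.

The Boone--Higman conjecture itself has recently been proved: every finitely
generated group with solvable word problem embeds into a finitely presented
simple group~\cite{OpenAI}. This applies to automaton groups, so what is new in
Theorem~\ref{thm:Main} is that the simple group again consists of finite
transducers. That conclusion is false in the generality of~\cite{OpenAI}, since
the word problem of a finitely generated subgroup of $\R$ is solvable in
exponential time. We use neither \cite{OpenAI} nor Higman's embedding theorem.

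The main difficulty is that a relation between transducers holds by induction on
the position in the input, and a group presentation has no rule of induction. In
Section~\ref{sec:Affine} we define a group $E$ of transformations of streams with
infinitely many tracks. Each element of $E$ stops working after it sees a nonzero
digit in a certain infinite set of tracks, which we call a \newword{reserve}.
Houghton's group $\Gamma$ permutes the tracks, and can move any finite number of
them out of the reserve. In Section~\ref{sec:FP} we prove that $E\rtimes\Gamma$ is
finitely presented. The idea is to write an inductive proof of a given relation
on reserve tracks, in such a way that each step of the proof involves boundedly
many of them. In Section~\ref{sec:Simple} we embed $E\rtimes\Gamma$ into a
finitely presented simple group and check that this group is rational.
Section~\ref{sec:Example} contains an example.

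Several ingredients are borrowed. The commutator calculus of
Section~\ref{subsec:Calculus} is modelled on the finite presentation of Steinberg
groups by Krsti\'c and McCool~\cite{KM} and on the register programs of Ben-Or and
Cleve~\cite{BC}. Computing a value and later erasing it is Bennett's
method~\cite{Bennett}, and naming the intermediate formulas of a proof by new
variables is Tseitin's extension rule~\cite{Tseitin}. The groups of
Section~\ref{sec:Simple} are analogs, over an infinite alphabet, of those of
Scott, R\"over and Nekrashevych.

Our argument needs the given transducers to be synchronous, although the ones it
produces are not. We do not know whether every finitely generated subgroup of
$\R$ embeds into a finitely presented one.

\numberwithin{theorem}{section}
\section{Background}

\subsection{Transducers and Their Monoids}\label{subsec:Monoids}

The \newword{transition monoid} of a finite automaton or transducer is the monoid
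of maps on its set of states generated by the input letters. One monoid
\newword{divides} another if it is a quotient of a subsemigroup of it. The monoids
of type $\K$ include all monoids without nontrivial subgroups, and they are closed
under divisors, direct products and wreath products~\cite{Eilenberg}.

A \newword{cascade} is a finite sequence of automata running in parallel, in which
the input to each is a function of the common input letter and of the states of
its predecessors. Its transition monoid divides the wreath product of those of
its components. In particular $\FA_\K(A)$ is a group. A \newword{flip-flop} is a
two-state automaton whose three input letters act as the identity and the two
constant maps.

\begin{theorem}[Krohn and Rhodes \cite{KR,Eilenberg}]\label{thm:KR}
The state of an automaton whose transition monoid has type $\K$ is a function of
the state of a cascade of flip-flops and of groups from $\K$ acting on themselves
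by multiplication.\qed
\end{theorem}

We also need the following fact from \cite[Section~2]{BBM}. Let $\Omega$ be the
space of infinite paths from a given vertex in a finite directed graph without
sinks, and suppose that $\Omega$ has no isolated points. Then any group generated
by homeomorphisms of $\Omega$ that are computed by finite transducers embeds
into~$\R$.

\subsection{Houghton's Group}

Let $I=\{1,2,3,4\}\times\N$. We call the elements of $I$ \newword{tracks}.
Houghton's group $\Gamma$ consists of the permutations of $I$ that act as a
translation on each of the four rays outside a finite set. It is finitely
presented, and its analog with two rays is finitely generated~\cite{Brown}.

\begin{definition}
A \newword{reserve} is a set $Z\subseteq I$ whose symmetric difference with
$\{3,4\}\times\N$ is finite.
\end{definition}

Two pairs, each consisting of a reserve and an $n$-tuple of distinct tracks, lie
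in the same $\Gamma$-orbit as soon as the same entries of the tuple belong to the
reserve. The stabilizer of such a pair is a product of two Houghton groups with
two rays, so it is finitely generated.

\begin{lemma}\label{lem:Semidirect}
Suppose that $\Gamma$ permutes the generators and the relators of a presentation
of a group $P$ with finitely many orbits, and that the stabilizers of the
generators are finitely generated. Then $P\rtimes\Gamma$ is finitely presented.
\end{lemma}
\begin{proof}
Add to a finite presentation of $\Gamma$ one generator from each orbit, relations
saying that it commutes with generators of its stabilizer, and one relator from
each orbit.
\end{proof}

\subsection{Row Operations over Boolean Rings}

Let $R$ be a Boolean ring, let $Q$ be an $R$-module, and let $T$ be a finite set
with $|T|\geq3$. We regard $Q^T\rtimes\SL_T(R)$ as the group of
\newword{row operations} $x_T\mapsto Ax_T+b$ on variables $(x_i)_{i\in T}$. Note
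that every invertible matrix over $R$ has determinant~$1$. For
$v=q+\sum_{k\ne i}v_kx_k$ with $q\in Q$ and $v_k\in R$, let $\tau_i(v)$ be the
operation that adds $v$ to~$x_i$.

\begin{lemma}\label{lem:Steinberg}
The group of row operations is generated by the $\tau_i(v)$, with defining
relations
\begin{equation}\label{eq:Steinberg}
\begin{aligned}
\tau_i(v)\,\tau_i(v')&=\tau_i(v+v'),\\
\tau_k(u)\,\tau_i(v)\,\tau_k(u)&=\tau_i(v+v_ku)\qquad(i\neq k,\ u_i=0).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
By the relations, the $\tau_i(q)$ with $q\in Q$ generate a normal subgroup
isomorphic to $Q^T$, and the quotient is the Steinberg group $\mathrm{St}_T(R)$.
We have $\mathrm{St}_T(\F)=\SL_T(\F)$ by \cite[\S6]{Steinberg}. For $|T|\geq 3$ the
functor $\mathrm{St}_T$ commutes with finite products and directed unions, and $R$
is a directed union of finite powers of~$\F$.
\end{proof}

\section{The Stable Affine Group}\label{sec:Affine}

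We fix $\K$ for the rest of the paper. In this section we define the group $E$,
embed every $\FA_\K(A)$ into it, and find a generating set with finitely many
$\Gamma$-orbits.

\subsection{Streams and Observables}

A \newword{cell} is an element of $\A=\bigoplus_I\F$, and a \newword{stream} is a
sequence $x=x(0)x(1)\cdots$ of cells. We write $x_i(t)$ for the digit on track $i$
at time $t$, and we introduce an extra symbol $*$ with $x_*(t)=1$. The
\newword{history} at time $t$ is the word $x(0)\cdots x(t-1)$. It does not include
the current cell.

\begin{definition}
An \newword{observable} is a function $\A^*\to\F$ computed by a finite automaton
that reads finitely many tracks and has transition monoid of type~$\K$. It has
\newword{size at most $N$} if some such automaton reads at most $N$ tracks and has
at most $N$ states. A \newword{form} is a finite sum $v=\sum_j v_jx_j$, where
$j\in I\cup\{*\}$ and the $v_j$ are observables. The form \newword{avoids} a track
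$i$ if $v_i=0$ and no $v_j$ reads~$i$. It is a form \newword{on $B$} if it avoids
all tracks outside~$B$.
\end{definition}

At time $t$, we evaluate observables on the history and the variables $x_j$ on the
current cell. Observables form a Boolean ring. By Section~\ref{subsec:Monoids},
they include the following:
\begin{itemize}
\item The function $\delta$ that equals $1$ at time $0$ only.
\item The previous values $x_j^-$ and $f^-$ of a track and of an observable. These
are defined to be $0$ at time~$0$.
\item The \newword{flag} $[\varphi]$ of a Boolean condition $\varphi$ on finitely
many observables and current digits. It equals $1$ at time $t$ if $\varphi$ held at
all times before~$t$.
\end{itemize}
We write $z_i=[x_i=0]$ and $z_T=\prod_{i\in T}z_i$.

\begin{definition}
Let $X$ be a finite set of tracks. An \newword{affine map on $X$} is a bijection
$g$ of the set of streams such that each of $g$ and $g^{-1}$ replaces the tracks in
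$X$ by forms on $X$ and leaves the other tracks alone. If $Z$ is a reserve disjoint
from $X$, the \newword{truncation} $g^Z$ acts like $g$ up to and including the
first cell that has a nonzero digit in $Z$, and leaves all later cells unchanged.
The \newword{stable affine group} $E$ is the group generated by all such
truncations.
\end{definition}

If $f$ is an observable and $g$ is affine, then $f\circ g$ is computed by a cascade
and is again an observable. Thus the affine maps on $X$ form a group. For fixed
$Z$, the map $g\mapsto g^Z$ is an injective homomorphism.

\begin{proposition}\label{prop:Embed}
The group $\FA_\K(A)$ embeds into $E$ for every finite alphabet~$A$.
\end{proposition}
\begin{proof}
Identify $A$ with the standard basis of $\F^X$, where $|X|=|A|$. Given
$g\in\FA_\K(A)$, define an affine map on $X$ as follows. If the history on $X$ is a
word in $A^*$, apply to the current cell the permutation matrix by which $g$ acts
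on the letter following this word. Otherwise do nothing. Permutation matrices
preserve both $A$ and its complement, so this is an injective homomorphism. Now
truncate.
\end{proof}

\subsection{Gates}

For $i\ne j$ and an observable $f$, let $e_{ij}(f)$ be the map that adds $fx_j$ to
track~$i$. We call it a \newword{gate} if $f\circ e_{ij}(f)=f$, in which case it is
an affine map whose square is the identity. The gate is \newword{plain} if $f$ does
not read~$i$. An example that is not plain is $e_{ij}(1+z_i)$, which changes track
$i$ only after its first nonzero digit. We abbreviate $e_{ij}(1)$ to~$e_{ij}$.

A track is \newword{fresh} if it lies outside the reserve in use and differs from
the finitely many tracks under discussion. If $a$ is fresh, $e_{ia}(f)$ is a gate
and $f'$ does not read $i$, then
\begin{equation}\label{eq:Commutator}
[e_{ia}(f),e_{aj}(f')]=e_{ij}(ff').
\end{equation}

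Choose $N_0$ so that the observables of size at most $N_0$ include $\delta$,
$x_j^-$, $z_j$, and the indicator functions of the states of the flip-flop and of
the groups in $\K$, with their input letters written in binary on suitable tracks.
Call these observables \newword{basic}. The \newword{basic gates} are the plain
gates $e_{ij}(f)$ with $f$ basic, together with the gates $e_{ij}(1+z_i)$. We use
the same names for truncations.

For $y\in Z$ we have $e^Z_{ij}(f)=e_{ij}^{Z\setminus y}(fz_y)$. By
\eqref{eq:Commutator}, a basic gate with reserve $Z$ is therefore a commutator of
basic gates with reserve $Z\setminus y$.

\begin{proposition}\label{prop:Generators}
The group $E$ is generated by basic gates.
\end{proposition}
\begin{proof}
Let $E_0$ be the subgroup they generate. By \eqref{eq:Commutator}, it contains
$e^Z_{ij}(p)$ whenever $p$ is a polynomial in basic observables not reading~$i$.

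Let $e^Z_{ij}(f)$ be any plain gate, and apply Theorem~\ref{thm:KR} to the
automaton for~$f$. We run the cascade one step late: it idles at time $0$ and
afterwards reads the digits~$x_k^-$. Write the inputs of its components on tracks
$Y=\{y_1,\dots,y_n\}\subseteq Z$. These inputs are given by equations
$x_{y_m}=p_m$, where $p_m$ is a polynomial in basic observables that read only the
tracks of $f$ and $y_1,\dots,y_{m-1}$. When these equations hold, $f$ equals a
polynomial $p$ in $\delta$, the $x_k^-$, and the state indicators of the
components. Work with reserve $Z\setminus Y$, and let
$c=e_{y_n*}(p_n)\cdots e_{y_1*}(p_1)$. Then $z_Y\cdot(p\circ c)=z_Yf$, so
\[
e^Z_{ij}(f)=\bigl[e_{ia}(z_Y),\,c^{-1}e_{aj}(p)\,c\bigr]\in E_0.
\]

Next let $T$ be a finite set of at least three tracks, and let $m$ be a row
operation on $T$ whose coefficients do not read~$T$. It is a product of plain
gates. For $i\in T$ we have
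\[
e_{ia}(1+z_T)=e_{ia}(1+z_{T\setminus i})\;e_{ia}\bigl((1+z_i)z_{T\setminus i}\bigr).
\]
By \eqref{eq:Commutator}, $E_0$ therefore contains the truncations of the map that
performs $m$ only at the times when $z_T=0$. If $w$ is a tuple of forms avoiding
$T$, then conjugating by the translation $x_T\mapsto x_T+w$ gives the same
statement for the times when $[x_T=w]=0$. Composing $m$ with the inverse of this
map gives the map that performs $m$ only while the input has $[x_T=w]=1$.

Finally, let $g$ be an affine map on $X$, where we may assume $|X|\geq3$. Let
$Y\subseteq Z$ be a copy of $X$, and use the reserve $Z\setminus Y$. Then $g^Z$ is
the result of three steps:
\begin{enumerate}
\item Add $x_X$ to $x_Y$ while $[x_Y=0]=1$.
\item While $[x_X=x_Y]=1$, apply to $x_X$ the row operation that $g$ prescribes for
the history recorded on~$Y$.
\item Apply the inverse of the map that adds $g^{-1}(x_X)$ to $x_Y$ while
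$[x_Y=0]=1$.
\end{enumerate}
Indeed, each step acts up to and including the first cell in which the original
$x_Y$ is nonzero, and the third restores~$x_Y$. Thus $g^Z\in E_0$.
\end{proof}

\section{Finite Presentability}\label{sec:FP}

The group $\Gamma$ acts on streams by permuting the tracks, and it normalizes~$E$.
This section is devoted to the following theorem.

\begin{theorem}\label{thm:FP}
The group $H=E\rtimes\Gamma$ is finitely presented.
\end{theorem}

We use constants $N_0\leq N_1\leq\dots\leq N_4$, each large in terms of its
predecessors. Let $P$ be the group with one generator for each gate $e_{ij}^Z(f)$
with $f$ of size at most~$N_2$. Its relators, which we call \newword{short}, are
the words of length at most $N_4$ that are trivial in $E$ and in which any two
reserves differ in at most $N_4$ tracks. By Lemma~\ref{lem:Semidirect}, the group
$P\rtimes\Gamma$ is finitely presented. By Proposition~\ref{prop:Generators}, the
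natural map $P\to E$ is onto, and for large $N_4$ the basic gates generate~$P$. We
must prove that this map is injective.

From now until the end of the section, equations between products of gates are
equations in~$P$. Any identity in $E$ that involves a bounded number of generators,
with reserves differing in a bounded number of tracks, is available as a short
relation.

\subsection{Commutator Calculus}\label{subsec:Calculus}

Fix a reserve $Z$, which we omit from the notation. A \newword{symbol} is an
observable of size at most $N_2$ that does not read~$Z$. Let $\Lambda$ be the
Boolean ring generated by the symbols, subject to all true identities that involve
at most $N_3$ of them. A \newword{formal form} is a sum $\sum v_jx_j$ with
$v_j\in\Lambda$. Setting a track equal to zero defines a retraction of $\Lambda$,
so an equation between polynomials whose symbols do not read that track can be
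derived without mentioning it.

\begin{lemma}\label{lem:Fresh}
Let $D_a$ and $\alpha_a$ be elements of $P$ with trivial squares, indexed by fresh
tracks. Suppose that for $a\neq b$ the elements $D_a,\alpha_a$ commute with
$D_b,\alpha_b$, and that $e_{ab}$ conjugates $D_a$ to $D_aD_b$ and $\alpha_b$ to
$\alpha_a\alpha_b$. Then $[D_a,\alpha_a]$ is independent of $a$ and has trivial
square.
\end{lemma}
\begin{proof}
Conjugating $[D_a,\alpha_b]=1$ by $e_{ab}$ gives
$[D_a,\alpha_a][D_b,\alpha_b]=1$. Apply this to all pairs among three tracks.
\end{proof}

Since the commutator can be computed on another track, it commutes with $D_a$ and
$\alpha_a$. For the same reason it is multiplicative in each of the two families,
as long as members of all the families involved commute whenever their indices
differ.

Call a symbol $d$ a \newword{control for $i$} if $e_{ia}(d)$ is a gate for
fresh~$a$. A formal form $v$ is \newword{compatible} with $d$ if $v_i=0$ and all
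symbols of $v$ are invariant under $e_{ia}(d)$. Every form avoiding $i$ is
compatible.

\begin{proposition}\label{prop:Calculus}
For each formal form $v$ avoiding $i$ there is an element $\tau_i(v)\in P$, which
acts by adding $v$ to track $i$, such that the following hold.
\begin{enumerate}
\item The element $\tau_i(v)$ is additive in $v$, and $\tau_i(fx_j)=e_{ij}(f)$ for
each symbol~$f$. It is a word in gates $e_{pq}(f)$, where $f$ is a symbol of $v$,
$p$ is $i$ or fresh, and $q$ is fresh or has $v_q\ne0$. The fresh tracks can be
chosen outside any finite set.
\item If $k\ne i$, the symbols of $v$ do not read $k$, and $u$ avoids $i$ and $k$,
then $\tau_k(u)\tau_i(v)\tau_k(u)=\tau_i(v+v_ku)$.
\item If $d$ is a control for $i$ and $v$ is compatible with $d$, then
\[
e_i(d;v)=[e_{ia}(d),\tau_a(v)]
\]
is independent of the fresh track $a$ and is additive in~$v$. It equals
$\tau_i(dv)$ if $d$ does not read $i$ and $v$ avoids~$i$.
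\item For compatible forms and fresh $b$, we have
$[e_i(d;px_b),\tau_b(v)]=e_i(d;pv)$. If $p$ and $dp$ are symbols, this also equals
$e_i(dp;v)$.
\item For $y\in Z$, we have $\tau_i^Z(v)=\tau_i^{Z\setminus y}(z_yv)$ and
$e_i^Z(d;v)=e_i^{Z\setminus y}(d;z_yv)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first treat the symbols as noncommuting letters. For a word $w=fw'$ of length at
least two in symbols not reading $i$, put
\[
\tau_i(wx_j)=[e_{ia}(f),\tau_a(w'x_j)].
\]
We claim by induction on length that this is independent of $a$, has trivial
square, and satisfies
\begin{equation}\label{eq:Copy}
e_{bi}\,\tau_i(wx_j)\,e_{bi}=\tau_b(wx_j)\,\tau_i(wx_j)\qquad(b\text{ fresh}).
\end{equation}
The commutation hypotheses of Lemma~\ref{lem:Fresh} follow from short relations,
once the nested commutators are written out on disjoint sets of fresh tracks. The
other hypotheses are a short relation and \eqref{eq:Copy} for~$w'$. This proves the
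first two claims. For the third, $e_{bi}$ commutes with $\tau_a(w'x_j)$ and
conjugates $e_{ia}(f)$ to $e_{ba}(f)e_{ia}(f)$.

Elements with the same target $i$ commute, so we can extend $\tau_i$ additively.
Now (1) is clear, and Lemma~\ref{lem:Fresh} gives~(3).

For (2), suppose that $v=wx_j$. If $j\neq k$, the two elements commute gate by
gate. If $j=k$, a short relation lets us append the symbol $1$ to $w$, so that the
innermost gate of $\tau_i(v)$ is~$e_{bk}$. By \eqref{eq:Copy}, $\tau_k(u)$
conjugates this gate to $\tau_b(x_k+u)$, and it commutes with all the others. This
gives~(2).

It follows from (2) and (3) that the polynomials $p$ for which all $\tau_i(px_j)$
are trivial form a two-sided ideal. By short relations, this ideal contains the
defining relations of~$\Lambda$. Thus $\tau_i(v)$ depends only on the formal
form~$v$.

For (4), note that $\tau_b(v)$ commutes with $e_{ia}(d)$ and conjugates
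$\tau_a(px_b)$ to $\tau_a(px_b+pv)$. When $p$ and $dp$ are symbols,
$e_i(d;px_b)=e_{ib}(dp)$ is a short relation. Finally, (5) follows by induction on
the length of a monomial from (4) and the short relations
$e^Z_{ij}(d)=e_i^{Z\setminus y}(d;z_yx_j)$.
\end{proof}

\subsection{Induction on Time}

The ring $\Lambda$ knows only identities of bounded complexity. The next
proposition shows that $P$ knows all of them, and it is here that induction takes
place. For a finite set $B$ of tracks outside $Z$, let $\OO(B)$ be the ring of
\emph{functions} generated by the observables of size at most $N_1$ that read
only~$B$.

\begin{proposition}\label{prop:Exact}
Let $p$ be a polynomial in observables of size at most $N_1$ that read only $B$, and
let $i\notin B$. If $p$ vanishes as a function, then $\tau_i(px_j)=1$. Consequently
the elements of Proposition~\ref{prop:Calculus} are well defined for forms with
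coefficients in~$\OO(B)$.
\end{proposition}
\begin{proof}
Choose automata of size at most $N_1$ for the observables in~$p$. Let $\Sigma$ be an
ordered list consisting of their state indicators, the $x_k^-$ for $k\in B$,
and~$\delta$. A \newword{configuration} is an assignment $\sigma\colon\Sigma\to\F$.
It determines a \newword{literal} $s$ or $1+s$ for each $s\in\Sigma$, and we let
$\chi_\sigma$ be the product of these. Call $\sigma$ \newword{possible} if it is
attained by some history. In $\Lambda$, the polynomial $p$ is a sum of terms
$\chi_\sigma$ with $\sigma$ impossible, so it suffices to treat one such term.

An impossible configuration $\sigma$ has the following two properties.
\begin{enumerate}
\item[(a)] Some literal of $\sigma$ is false at time $0$.
\item[(b)] If $\sigma'$ is possible, then there are boundedly many literals of
$\sigma'$ and $\sigma$ that never hold at times $t-1$ and $t$ respectively.
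\end{enumerate}
For (b), extend a history attaining $\sigma'$ by the cell that $\sigma$ assigns to
the variables~$x_k^-$. The resulting configuration differs from $\sigma$, either at
$\delta$ or at a state indicator of one automaton. In the latter case the indicator
is determined by the previous state of that automaton and at most $N_1$ of
the~$x_k^-$.

Let $\rho$ range over the binary tree of assignments to initial segments
of~$\Sigma$. For each $\rho$, take two tracks from $Z$ and denote their digits by
$y_\rho$ and~$u_\rho$. Consider the equations
\[
y_\varnothing=1,\qquad y_{\rho1}=s\,y_\rho,\qquad y_{\rho0}=(1+s)\,y_\rho,\qquad
u_\rho=u_{\rho0}+u_{\rho1},
\]
where $s$ is the first variable not assigned by~$\rho$. At the leaves we impose
$u_\sigma=y_\sigma$ if $\sigma$ is impossible, and $u_\sigma=0$ otherwise. Let $Y$ be
the set of new tracks, pass to the reserve $Z\setminus Y$, and let $\ell\in\Lambda$
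be the product of the flags of all these equations.

Order the equations so that each defines a track of $Y$ in terms of earlier ones.
Conjugate successively by the gates that add the right side of an equation to the
track being defined. By Proposition~\ref{prop:Calculus}(1) and short relations,
each step replaces one symbol $z_y$ by the flag of its equation and leaves the other
symbols alone. Hence
\[
\tau_i^Z(\chi_\sigma x_j)=\tau_i^{Z\setminus Y}(z_Y\chi_\sigma x_j)
\quad\text{is conjugate to}\quad
\tau_i^{Z\setminus Y}(\ell\chi_\sigma x_j).
\]
It remains to show that $\ell\chi_\sigma=0$ in $\Lambda$ for impossible~$\sigma$.

Say that a condition $\varphi$ is \newword{forced} if $\ell\,[\varphi]=\ell$
in~$\Lambda$. Each condition below involves at most four tracks of $Y$ and one
literal, so its flag is a symbol if $N_2$ is large. Suppose that boundedly many
forced conditions, when they hold up to a given time, imply that $\varphi$ holds up
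to that time. This is a true identity between boundedly many flags, so $\varphi$ is
forced if $N_3$ is large. Writing $u=u_\varnothing$, we find in turn that the
following are forced.
\begin{enumerate}
\item $y_\rho\leq\lambda$ for each literal $\lambda$ of $\rho$, by descending the
tree.
\item $u_\rho\leq y_\rho$, by ascending the tree. Since $y_{\rho0}y_{\rho1}=0$, it
follows that $u_{\rho0}\leq u_\rho$ and $u_{\rho1}\leq u_\rho$. Following a path to
the root gives $y_\sigma\leq u$ for each impossible~$\sigma$.
\item $y_\sigma\,y_\rho^-\,(1+u^-)=0$ for impossible $\sigma$ and all~$\rho$. For a
possible leaf $\rho$ use (b) and~(1), and for an impossible leaf use~(2). Then
ascend the tree.
\item $y_\sigma(1+u^-)=0$ for impossible~$\sigma$. At positive times this is (3) with
$\rho=\varnothing$, and at time $0$ it follows from (a) and~(1).
\item $u_\rho(1+u^-)=0$, by ascending the tree. In particular $u\leq u^-$.
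\item $u=0$, because $[u\leq u^-]=[u=0]$. By (2), $y_\sigma=0$ for each
impossible~$\sigma$.
\end{enumerate}

Let $\chi_\rho^-$ be $1+\delta$ times the product of the literals of $\rho$, with each
$s$ replaced by~$s^-$. Descending the tree, bounded identities give
$\ell y_\rho^-=\ell\chi_\rho^-$. Thus (6) implies that $\ell\chi_{\sigma'}^-=0$ for
each impossible~$\sigma'$. If $\sigma$ is impossible, then $\chi_\sigma\delta=0$
by~(a), and $\chi_\sigma\chi_{\sigma'}^-=0$ for each possible $\sigma'$ by~(b). Since
$\delta+\sum_{\sigma'}\chi_{\sigma'}^-=1$, we conclude that $\ell\chi_\sigma=0$.
\end{proof}

\subsection{Moves}

Proposition~\ref{prop:Exact} handles operations whose coefficients read tracks that
are not being changed. To reduce to this case, we will copy an entire computation to
reserve tracks and read the coefficients from the copy.

Fix an element of the kernel of $P\to E$. After shrinking reserves, we can write it
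as $g_n^Z\cdots g_1^Z$, where each $g_m=e_{i_mj_m}(f_m)$ is a basic gate on a finite
set $X$ with $|X|\geq3$. Then $g_n\cdots g_1$ is the identity map. Let $\xi$ be a
variable stream on $X$, and put
\[
\xi^m=g_m\cdots g_1(\xi),\qquad c_m=f_m(\xi^{m-1})=f_m(\xi^m).
\]
Each $c_m$ is a function of the history of~$\xi$. Let $\BB$ be the finite Boolean ring
they generate, and let $\M$ be the finite set of forms in $\xi$ with coefficients
in~$\BB$. The tuple $\xi^m$ is obtained from $\xi^{m-1}$ by an elementary row
operation over $\BB$, and the product of these $n$ operations is the identity. For
each $m$, every element of $\M$ is a unique affine combination over $\BB$ of the
coordinates of~$\xi^m$.

Take from $Z$ two blocks of tracks $U=\{y_\mu\}_{\mu\in\M}$ and
$U'=\{y'_\mu\}_{\mu\in\M}$ and one spare track~$y_\circ$. Let $F$ consist of these
tracks together with~$X$. Unless stated otherwise, the reserve is now $Z\setminus F$.

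A form is \newword{simple} if it is $fx_q$ or $x_p+fx_q$ with $f$ basic. We choose
$N_1$ so that $[x_i=w]$ and $[w=w']$ have size at most $N_1$ for all simple forms
$w,w'$, and so that $z_T$ does whenever $|T|\leq3$.

\begin{definition}
A \newword{filling} is a function $s\colon F\to\M$, and we say that track $p$
\newword{holds}~$s_p$. A set $B\subseteq F$ is \newword{adequate} if some of its
tracks hold the coordinates of one $\xi^m$, and the rest can be listed after these so
that each holds the value of a simple form in its predecessors.
\end{definition}

If $B$ is adequate, the streams $(s_p(\xi))_{p\in B}$ form a set $\mathcal L_B$, which
is defined by one equation $r=x_p+w=0$ for each track in the list. The product
$\varepsilon_B\in\OO(B)$ of the flags of these equations is the indicator function of
the histories of streams in~$\mathcal L_B$, so it depends only on the restriction of
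$s$ to~$B$. These histories correspond bijectively to the histories of~$\xi$. We say
that $c\in\BB$ is \newword{visible} in $B$ if it agrees on them with an element
of~$\OO(B)$. In that case $\varepsilon_Bc$ is a well-defined element of~$\OO(B)$.

\begin{definition}
A \newword{move} is an elementary row operation over $\BB$ that takes a filling $s$ to
a filling $s'$ by adding $v=\sum_{q\neq i}v_qx_q$ to a track $i$, called its
\newword{target}. It is \newword{supported} by $B\subseteq F\setminus i$ if
\begin{enumerate}
\item $B$ is adequate and every $v_q$ is visible in $B$, and
\item $s'_i$ and all $s_p$ with $p\in F\setminus B$ are values of simple forms on~$B$.
\end{enumerate}
\end{definition}

Such a move is also supported by $F\setminus i$. Let
$\varepsilon=\varepsilon_{F\setminus i}$, choose a simple form $w$ on $F\setminus i$
with value $s_i$, and associate to the move the element
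\begin{equation}\label{eq:Move}
M=\tau_i(\varepsilon v)\;e_i\bigl(1+[x_i=w];\,\varepsilon v\bigr)\in P.
\end{equation}
This performs the move up to and including the first cell in which the stream departs
from the filling~$s$. It does not depend on~$w$. Indeed, for another choice $w'$ we
have $\varepsilon=\varepsilon\,[w=w']$, and the two controls become equal when
multiplied by $[w=w']$, so Propositions~\ref{prop:Exact} and~\ref{prop:Calculus}(4)
apply.

\begin{proposition}\label{prop:ThreeTracks}
Let $T\subseteq F$ have three elements. Consider a sequence of consecutive moves with
targets in $T$, all supported by $B=F\setminus T$. If the product of their row
operations is the identity, then the product of the associated elements of $P$ is
trivial.
\end{proposition}
\begin{proof}
Put $\varepsilon=\varepsilon_B$ and $d=1+z_T$. Let $\Row$ be the group of row
operations $x_T\mapsto Ax_T+b$ over $\OO(B)$, where $b$ is a triple of forms on~$B$. By
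Lemma~\ref{lem:Steinberg} and Propositions~\ref{prop:Calculus} and~\ref{prop:Exact},
the elements $\tau_i(v)$ define a homomorphism $\Row\to P$, which we suppress from the
notation.

\medskip\noindent\textit{Step 1. There is a homomorphism $\Psi\colon\Row\to P$ with
$\Psi(\tau_i(v))=e_i(d;\varepsilon v)$.}

We check the second relation in~\eqref{eq:Steinberg}. Let $a,b,c$ be fresh, and let
$p\in\OO(B)[d]$. The gate $e_{kb}(d)$ commutes with $\tau_a(px_q)$ for $q\neq k$, and it
conjugates $e_{ck}$ to $e_{ck}e_{cb}(d)$. It therefore conjugates
$\tau_a(px_k)=[\tau_a(px_c),e_{ck}]$ to $\tau_a(px_k+pdx_b)$. It follows that
$e_k(d;\varepsilon u)=[e_{kb}(d),\tau_b(\varepsilon u)]$ conjugates
$\tau_a(\varepsilon v)$ to $\tau_a(\varepsilon v+\varepsilon dv_ku)$. It commutes with
$e_{ia}(d)$ because $u_i=0$. Since $e_i(d;dv')=e_i(d;v')$ by
Proposition~\ref{prop:Calculus}(4), the relation holds.

\medskip\noindent\textit{Step 2. If the translation part of $m\in\Row$ vanishes on
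$\mathcal L_B$, then}
\begin{equation}\label{eq:Covariance}
m\,\Psi(h)\,m^{-1}=\Psi(mhm^{-1})\qquad\text{for all }h\in\Row.
\end{equation}

Since $|T|=3$, the group of such $m$ is generated by two kinds of elements. The first
are the gates $e_{ik}(f)$, where $i,k\in T$ and $f$ has size at most $N_1$ and reads
only~$B$. The second are the translations $\tau_i(u)$, where $u$ vanishes
on~$\mathcal L_B$.

Let $m=e_{ik}(f)$ and $h=\tau_l(v)$. If $l\neq k$, then $m$ commutes with $e_{la}(d)$,
and \eqref{eq:Covariance} follows from Proposition~\ref{prop:Calculus}(2). If $l=k$ and
$v_i=0$, then $m$ commutes with $\tau_a(\varepsilon v)$ and conjugates $e_{ka}(d)$ to
$e_{ka}(d)e_{ia}(df)$, which again gives~\eqref{eq:Covariance}. These elements $h$
generate~$\Row$, because $\tau_k(px_i)$ is a commutator through the third track.

Now let $m=\tau_i(u)$. Since $\Psi(\tau_l(v))=[e_l(d;\varepsilon x_a),\tau_a(v)]$, it
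suffices to show that $m$ commutes with $e_l(d;\varepsilon x_a)$. We claim that
\[
u=\sum_r\bigl(1+[r=0]\bigr)u_r+\sum_rp_r\,r,
\]
where $r$ ranges over the equations of $\mathcal L_B$, the $u_r$ are forms on $B$ over
$\OO(B)$, and $p_r\in\OO(B)$. The form $(1+\varepsilon)u$ has the shape of the first
sum. For each history with $\varepsilon=1$, the affine function $u$ of the current cell
vanishes on the common zero set of the $r$, which is nonempty. Thus $u$ is a linear
combination of them. The combination can be chosen as a function of the values of the
finitely many coefficients involved, which gives the second sum.

For each $r$ we have
\[
e_l(d;\varepsilon x_a)=[D,\tau_b(\varepsilon x_a)],\qquad\text{where }
D=e_{lb}\bigl(d\,[r=0]\bigr).
\]
All translations in $\Row$ commute with $\tau_b(\varepsilon x_a)$, so we need only show
that the two terms indexed by $r$ commute with~$D$. The first term gives
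$[e_{ic}(1+[r=0]),\tau_c(u_r)]$. Both entries commute with $D$, the first by a short
relation, since it acts only after $D$ has stopped.

For the second term, take two more tracks $y,y'$ out of the reserve and put
$\zeta=z_yz_{y'}$. With the smaller reserve, $D$ becomes $e_{lb}(d\,[r=0]\,\zeta)$ and
$\tau_i(p_rr)$ becomes
\[
\tau_i(p_rr)\;\tau_i\bigl((1+\zeta)p_rr\bigr).
\]
The second factor commutes with $D$ by the argument just given. The first is
$[\tau_i(p_rx_y),\tau_y(r)]$. By Proposition~\ref{prop:Calculus}(2), it lies in the group
generated by $\tau_y(r)$ and the gates $e_{kq}(f)$, where $k\in\{i,y,y'\}$,
$q\in\{y,y'\}$, and $f$ is a symbol reading only~$B$. Each of these generators changes
only cells in which $(r,x_y,x_{y'})\ne0$, and preserves the set of such cells. Hence each
commutes with $D$ by a short relation.

\medskip\noindent\textit{Step 3. The product telescopes.}

Let $w=(w_p)_{p\in T}$ be simple forms on $B$ whose values are held by $T$ before a
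given move, and let $w'$ be such forms after it. Let $t_w\in\Row$ be translation by $w$,
and put $\Psi_w(h)=t_w\Psi(t_wht_w)t_w$. If the move adds $v$ to track $i$, let
$m=\tau_i(\varepsilon v)\in\Row$. Step~2 applies to $t_{w'}mt_w$, so
\begin{equation}\label{eq:Transport}
m\,\Psi_w(h)\,m^{-1}=\Psi_{w'}(mhm^{-1}).
\end{equation}
Put $\eta=\prod_{p\in T\setminus i}[x_p=w_p]$, so that
$\eta\varepsilon=\varepsilon_{F\setminus i}$. By short relations, $t_w$ conjugates
$e_{ia}(d)$ to the product of $e_{ia}(1+\eta)$ and $e_{ia}\bigl(\eta(1+[x_i=w_i])\bigr)$,
and these two families of gates commute with each other. Therefore
\[
\Psi_w(m)=\tau_i\bigl((1+\eta)\varepsilon v\bigr)\;
e_i\bigl(1+[x_i=w_i];\,\eta\varepsilon v\bigr).
\]
Comparing with \eqref{eq:Move}, we see that $M=m\,\Psi_w(m)=m\,\Psi_w(m)^{-1}$.

By \eqref{eq:Transport}, a sequence of moves starting at $w$ now has product
$\pi\,\Psi_w(\pi)^{-1}$, where $\pi\in\Row$ is the product of the corresponding
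elements~$m$. This $\pi$ is the identity on histories with $\varepsilon=0$ by
construction, and on the others by hypothesis.
\end{proof}

\subsection{Proof of Finite Presentability}

Suppose that $X$ holds~$\xi^m$. To \newword{load} a track $y_\mu$ or $y'_\mu$ that holds
$0$ is to add to it the unique form on $X$ over $\BB$ whose value is~$\mu$. Start from
the filling in which $X$ holds $\xi^m$ and all other tracks hold~$0$. An ordering of $U$
is \newword{admissible at level $m$} if, when the tracks are loaded in this order, each
move is supported by $X$ together with the tracks already loaded.

Admissible orderings exist. First load copies of the coordinates of~$\xi^m$. Then load
the coordinates of $\xi^{m+1},\dots,\xi^n$ and of $\xi^{m-1},\dots,\xi^0$, skipping any
that are already loaded. Each of these is the value of a simple form in the preceding
tuple, and the coefficients needed are visible because
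$c_l=f_l(\xi^{l-1})=f_l(\xi^l)$. At this point all of $\BB$ is visible. The remaining
elements of $\M$ are obtained from the coordinates and the constants by additions and
multiplications by the $c_l$, and each such step is given by a simple form. Note that
after the initial copies, this ordering needs only tracks of $U$ for its simple forms
and for visibility.

\begin{lemma}\label{lem:Order}
The element $L_m\in P$ obtained by loading $U$ in an order admissible at level $m$ does
not depend on the order. In particular $L_n=L_0$.
\end{lemma}
\begin{proof}
Fix an admissible ordering of~$U'$. Suppose that initial segments of $U$ and $U'$ have
been loaded, and let $y$ and $y'$ be the next tracks. Proposition~\ref{prop:ThreeTracks}
with $T=\{y,y',y_\circ\}$ shows that loading them in either order gives the same element
of~$P$. Thus loading $U$ and then $U'$ gives the same element as loading $U'$ and
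then~$U$. Once $U'$ is loaded, the same proposition allows us to exchange any two
consecutive tracks of~$U$. So the total product is independent of the ordering of $U$,
and we can cancel the final loading of~$U'$. The last statement holds because
$\xi^n=\xi^0$.
\end{proof}

Let $M_m$ be the element associated to the move that adds $c_mx_{j_m}$ to track $i_m$,
when $X$ holds $\xi^{m-1}$, the block $U$ is loaded, and the other tracks hold~$0$.

\begin{lemma}\label{lem:Square}
We have $L_m\,g_m^Z=M_m\,L_{m-1}$ for $1\leq m\leq n$.
\end{lemma}
\begin{proof}
Write $i=i_m$, and let $y=y_\mu$, where $\mu$ is the $i$th coordinate of~$\xi^{m-1}$. Use
the ordering constructed above for level $m-1$, beginning with~$y$. Once $y$ is loaded,
the tracks $(X\setminus i)\cup\{y\}$ hold a copy of $\xi^{m-1}$, in which $c_m$ is
visible. Hence this ordering is admissible at both levels $m-1$ and $m$, and at both
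levels every loading after the first is supported without track~$i$.

Let $\lambda_{m-1}$ and $\lambda_m$ be the elements that load $y$ at the two levels. Let
$M'$ be the element that adds $c_mx_{j_m}$ to track $i$ when only $y$ is loaded. We claim
that
\[
\lambda_m\,g_m^Z=M'\,\lambda_{m-1}.
\]
In all three moves, the flag $\varepsilon$ of \eqref{eq:Move} is the product of the $z_p$
for $p\in F\setminus(X\cup\{y\})$. By Proposition~\ref{prop:Calculus}(5), the three
elements are therefore words of bounded length in gates with reserve $Z\setminus y$. The
equation holds in $E$, as in the last step of Proposition~\ref{prop:Generators}, so it is
a short relation.

For each later track $y''$ of $U$, apply Proposition~\ref{prop:ThreeTracks} with
$T=\{i,y'',y_\circ\}$. Loading $y''$ and then changing track $i$ is the same row
operation as changing track $i$ and then loading $y''$, by the uniqueness of the form
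used in loading. So the move on track $i$ can be passed through all the remaining
loadings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
By Lemmas~\ref{lem:Order} and~\ref{lem:Square},
\[
g_n^Z\cdots g_1^Z=L_0^{-1}\,M_n\cdots M_1\,L_0.
\]
When $U$ is loaded, every elementary row operation on $X$ over $\BB$ is supported by
$F\setminus T$, for any three-element set $T\subseteq X$ containing its target. This is
true whatever elements of $\M$ the tracks of $X$ hold. The row operations underlying
$M_1,\dots,M_n$ have trivial product. By Lemma~\ref{lem:Steinberg}, this is a consequence
of the relations~\eqref{eq:Steinberg}, each of which has at most two targets. By
Proposition~\ref{prop:ThreeTracks}, applying one of these relations does not change the
associated element of~$P$. Thus $M_n\cdots M_1=1$, and $P\to E$ is an isomorphism.
\end{proof}

\section{A Rational Simple Envelope}\label{sec:Simple}

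An action of a group by automorphisms of the tree of words over an alphabet is
\newword{self-similar} if for each element $g$ and letter $a$ there is an element $g|_a$
of the group, called a \newword{section}, with $g(au)=g(a)\,g|_a(u)$ for all words~$u$. In
this section the alphabets are infinite.

\subsection{A Perfect Self-Similar Group}

\begin{lemma}\label{lem:SelfSimilar}
The action of $H$ on $\A^*$ is faithful and self-similar. Its action on $\A$ is
$2$-transitive, and the stabilizer $H_0$ of the zero cell is finitely generated.
\end{lemma}
\begin{proof}
An element of $E$ changes only the first cell of a stream if that cell is nonzero on a
track far out in ray~$3$. Thus $E\cap\Gamma$ is trivial, and the action is faithful. An
element of $\Gamma$ is its own section, and the sections of a basic gate are basic gates
or trivial. The gates $e_{ij}(\delta)$ generate all affine transformations of finitely
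many digits of the first cell, which gives $2$-transitivity.

Let $\theta_c\in E$ add $c$ to the first cell. By Schreier's lemma, $H_0$ is generated by
$\Gamma$ and the elements $\theta_{g(c)}\,g^Z\,\theta_c$, where $g$ is a basic gate.
Digits of $c$ that lie neither in $Z$ nor on the tracks of $g$ do not affect this
element. If the restriction of $c$ to $Z$ is nonzero, some product of gates
$e_{ij}(\delta)$ with $i,j\in Z$ takes it to a basis vector. These gates lie in $H_0$ and
commute with~$g^Z$. So $H_0$ is generated by $\Gamma$ and finitely many
$\Gamma$-conjugacy classes.
\end{proof}

Let $G=C(\{0,1\}^\omega,H)\rtimes V$, where the first factor is the group of locally
constant functions and $V$ is Thompson's group. This construction goes back to
Thompson~\cite{Thompson}. Let $\D$ be the set of eventually zero binary sequences, let
$\LL=\D\times\A$, and let $o=(0^\omega,0)$. The group $G$ acts on $\LL^*$ as follows. An
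element of $V$ acts on the $\D$-coordinate of the first letter. A function $f$ applies
$f(d)$ to the word of $\A$-coordinates, where $d$ is the $\D$-coordinate of the first
letter. All sections are constant functions, so the action is self-similar.

\begin{proposition}\label{prop:G}\quad
\begin{enumerate}
\item $G$ is finitely presented and perfect, and it contains $H$.
\item $G$ is transitive on $\LL$ and has two orbits of pairs of distinct letters. The
stabilizer $G_o$ is finitely generated.
\item An element of $G$ that fixes every word whose first letter lies outside some finite
set is trivial.
\item $G$ contains a copy of $\Gamma$ that has trivial sections and permutes a family of
distinct letters $(a_i)_{i\in I}$ as it permutes~$I$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $C(\{0,1\}^\omega,H)\rtimes V$ is finitely presented whenever $H$
is~\cite{WWZZ}. A function that is constant on a proper cone and trivial elsewhere is a
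product of two of its conjugates. Since $V$ is perfect, so is~$G$.

The orbit counts in (2) follow from Lemma~\ref{lem:SelfSimilar} and the $2$-transitivity
of $V$ on~$\D$. The stabilizer of $0^\omega$ in $V$ is an ascending HNN extension of $V$,
so it is finitely generated. It generates $G_o$ together with the constant functions in
$H_0$ and the copy of $H$ supported on the cone of sequences beginning with~$1$.

For (3), a nontrivial element of $V$ moves infinitely many points of $\D$, and a
nontrivial locally constant function is nontrivial at infinitely many of them.

For (4), let $u_1,\dots,u_4$ be the binary words of length two. Associate to $(r,k)\in I$
the cone with prefix $u_r1^k0$. Permuting these cones by prefix replacements embeds
$\Gamma$ into $V$, and we take $a_{(r,k)}=(u_r1^k0^\omega,0)$.
\end{proof}

\subsection{Regrafting Groups}

\begin{definition}
For a set $J$, the \newword{regrafting group} $W(J)$ is the group of permutations of the
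forest $J\times\LL^*$ generated by the following, for $g\in G$ and distinct $i,j\in J$:
\begin{enumerate}
\item the element $g_i$ that acts as $g$ on the $i$th tree,
\item the transposition $(i\;j)$ of two trees, and
\item the involution $t_{ij}$ that exchanges $(i,ou)$ with $(j,u)$ for all $u\in\LL^*$.
\end{enumerate}
\end{definition}

If $g(o)=a$, let $t_{i,a;j}$ be the conjugate of $t_{ij}$ by $g_i\,(g|_o)_j$. It exchanges
$(i,au)$ with~$(j,u)$.

\begin{lemma}\label{lem:Stable}
If $J$ is infinite, then $W(J)$ is defined by the following relations.
\begin{enumerate}
\item The relations of the restricted wreath product of $G$ with the finitary symmetric
group of~$J$.
\item Each $t_{ij}$ is an involution that commutes with $g_k$ for $k\ne i,j$ and with
$t_{kl}$ for $k,l\notin\{i,j\}$, and transpositions act on the $t_{ij}$ by permuting
indices.
\item $t_{ij}$ commutes with $g_i\,(g|_o)_j$ for $g$ in a finite generating set of~$G_o$.
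\item $t_{i,a;j}$ commutes with $t_{i,b;k}$ for distinct $i,j,k$ and one pair $(a,b)$ from
each orbit of pairs of distinct letters.
\item $t_{ik}\,t_{ij}=(j\;k)\,t_{ik}$ for distinct $i,j,k$.
\end{enumerate}
\end{lemma}
\begin{proof}
These relations hold in~$W(J)$. We work in the group that they define. By (3), the element
$t_{i,a;j}$ does not depend on the choice of $g$, and $g_i\,(g|_a)_j$ conjugates it to
$t_{i,g(a);j}$ for every $g\in G$. Hence (4) holds for all $a\neq b$.

Let $w$ be a word that acts trivially, and let $K$ be the set of indices occurring in it.
Call a finite set $C\subseteq K\times\LL^*$ \newword{good} if it contains all the roots and
is closed under prefixes. Fix a set $K'\subseteq J\setminus K$ of size $|C|-|K|$. A
\newword{labelling} of $C$ is a bijection $\lambda\colon C\to K\cup K'$ that sends each root
to its index. Define
\[
U(C,\lambda)=\prod_{ua\in C}t_{\lambda(u),a;\lambda(ua)},
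\]
where each factor is applied before those of its descendants. By (2) and (4), the order is
otherwise irrelevant. This element cuts the forest along the edges of $C$ and moves the
piece with root $u$ to the tree with index~$\lambda(u)$.

Let $\Delta=G\wr\mathrm{Sym}(K\cup K')$ and $\Delta'=G\wr\mathrm{Sym}(K')$. Let $h$ be a
letter of $w$, and if $h=t_{ij}$, assume that $(i,o)\in C$. Then $hC$ is good. We claim
that for all labellings $\lambda$ of $C$ and $\lambda'$ of $hC$,
\begin{equation}\label{eq:Unpack}
U(hC,\lambda')\,h\in\Delta\;U(C,\lambda)\;\Delta'.
\end{equation}
Changing a labelling conjugates $U$ by an element of $\Delta'$, so we may
choose~$\lambda'$. The claim is clear for transpositions. For $h=g_i$, let $\beta$ be the
product of the elements $(g|_u)_{\lambda(i,u)}$ over all $(i,u)\in C$. Then $\beta$
conjugates $U(C,\lambda)$ to $U(hC,\lambda h^{-1})$, and $\beta\in h\Delta'$, which proves
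the claim. For $h=t_{ij}$, put $k=\lambda(i,o)$ and write $U(C,\lambda)=U_1t_{ik}$. With
$\lambda'=(j\;k)\circ\lambda\circ h^{-1}$ we have $U(hC,\lambda')=(j\;k)U_1(j\;k)\,t_{ik}$,
so (5) gives $U(hC,\lambda')\,h=(j\;k)\,U(C,\lambda)$.

Choose $C$ so large that \eqref{eq:Unpack} applies at every letter of~$w$. Since $wC=C$ and
$\Delta'$ commutes with the letters of $w$, we get $Uw=\beta U\beta'$, where
$U=U(C,\lambda)$, $\beta\in\Delta$ and $\beta'\in\Delta'$. Both $w$ and $\beta'$ fix
$K\times\LL^*$ pointwise, so $\beta$ fixes its image under $U$ pointwise. In each tree
indexed by $K\cup K'$, this image contains all words whose first letter lies outside a
finite set. By Proposition~\ref{prop:G}(3), $\beta=1$. Then $\beta'$ acts trivially, so
$\beta'=1$ and $w=1$.
\end{proof}

Let $W=W(\{1,\dots,10\})$. This group is finitely generated.

\begin{proposition}\label{prop:WFP}
The group $W$ is finitely presented.
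\end{proposition}
\begin{proof}
Let $J=\{1,\dots,9\}\sqcup I$. By Lemmas~\ref{lem:Stable} and~\ref{lem:Semidirect}, the
group $W(J)\rtimes\Gamma$ is finitely presented. Identify the tree indexed by $i\in I$ with
the subtree rooted at $(10,a_i)$, and let $\Gamma$ act on the tenth tree as in
Proposition~\ref{prop:G}(4). Each generator of $W(J)$ then becomes a conjugate, by elements
$t_{10,a_i;k}$, of a generator of $W(\{1,\dots,9\})$. Thus we obtain a homomorphism
$W(J)\rtimes\Gamma\to W$ that extends the inclusion of $W(\{1,\dots,9\})$.

It follows that finitely many relations of $W$ imply all the relations of
$W(\{1,\dots,9\})$. By symmetry, finitely many imply all the relations of $W(K)$ for every
proper subset $K$ of $\{1,\dots,10\}$. We show that these define~$W$.

Suppose that $h_r\cdots h_1=1$ in $W$, where the $h_m$ are generators. Choose a vertex $v$
of depth greater than $r$, and define embeddings of $\LL^*$ into the forest by
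$\alpha_0(u)=vu$ and $\alpha_m=h_m\alpha_{m-1}$. Each $\alpha_m$ has the form
$u\mapsto v_m\,g(u)$ with $g\in G$, and $\alpha_r=\alpha_0$. Using elements $t_{i,a;j}$, we
can pass a subtree back and forth between two trees, reducing its depth each time. So there
is an element $k_m$, in the regrafting group of two indices one of which is $10$, with
$k_m\alpha_m(u)=(10,u)$ for all~$u$. Take $k_r=k_0$.

The element $k_mh_mk_{m-1}^{-1}$ lies in some $W(K)$ with $|K|\leq6$, and it fixes the
tenth tree pointwise. For $p\notin K$ it therefore equals its conjugate by $(p\;10)$, which
is a word not involving the index~$10$. This equality is a relation of $W(K\cup\{p\})$. Our
relations thus transform $k_0h_r\cdots h_1k_0^{-1}$ into a relator of $W(\{1,\dots,9\})$.
\end{proof}

\begin{proposition}\label{prop:Simple}
The normal closure $S_\K$ of the $3$-cycle $(1\;2\;3)$ in $W$ is simple, has index at most
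two, and contains a copy of~$G$.
\end{proposition}
\begin{proof}
All transpositions of trees have the same image in $W/S_\K$. This image is central, since
each generator commutes with some transposition. By Lemma~\ref{lem:Stable}(5), each $t_{ij}$
is conjugate to a transposition. The commuting copies of $G$ on the first two trees have the
same image, which is therefore abelian and hence trivial. This proves the last two
assertions.

Let $N$ be a normal subgroup of $S_\K$, and let $1\ne h\in N$. By induction on word length,
we can cut finitely many edges of the forest so that $h$ has the form $vu\mapsto v'g(u)$ on
each piece. Such a map is the identity if it fixes all sufficiently deep vertices of the
piece. So $h$ maps some subtree onto a different subtree, and after passing to a child if
necessary, some subtree $T$ is disjoint from~$hT$.

If $x,y\in S_\K$ are supported in $T$, then $x\cdot hx^{-1}h^{-1}$ lies in $N$ and agrees
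with $x$ on $T$, so $[x,y]\in N$. The $3$-cycles of five children of the root of $T$,
carrying their subtrees along, are conjugate in $W$ to $(1\;2\;3)$. They generate a perfect
group, so $N$ contains a $W$-conjugate of $(1\;2\;3)$. Since $(1\;2\;3)$ commutes with
$(4\;5)$ and $W=S_\K\langle(4\;5)\rangle$, all of its $W$-conjugates are conjugate
in~$S_\K$. Hence $N=S_\K$.
\end{proof}

\subsection{Proof of Rationality}

\begin{proposition}\label{prop:Rational}
The group $W$ embeds into $\R$.
\end{proposition}
\begin{proof}
A letter of $\LL$ is an array with five rows, one for $\D$ and one for each ray of $I$, and
with finitely many nonzero columns. Encode it by listing its columns up to the last nonzero
one, followed by a symbol~$\#$. In particular, $o$ is encoded by~$\#$. Let $\Omega$ be the
space of sequences consisting of an index in $\{1,\dots,10\}$ followed by an infinite word
over $\F^5\cup\{\#\}$ in which $\#$ never follows the zero column. This is the path space of
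a finite graph, and it has no isolated points. The codes of the elements of
$\{1,\dots,10\}\times\LL^\omega$ form a dense subset, on which $W$ acts faithfully.

The transpositions and the $t_{ij}$ act on codes by prefix replacements. The group $G$ is
generated by elements of $V$, together with basic gates and elements of $\Gamma$ supported on
a cone. Each of these needs only finitely much information about the earlier letters: the
state of one observable, and whether the reserve has been zero so far. A finite automaton can
keep track of the latter, because a reserve coincides with two of the rows outside finitely
many columns.

Given this information, the generator rewrites a bounded initial part of the current array
and shifts the rest of each row by a bounded amount, which is determined by that initial
part. The position of the last nonzero column therefore changes by a bounded amount. A
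transducer can perform this operation by withholding a bounded number of columns, and
discarding the trailing zero columns among them when it reads~$\#$.

These transducers define continuous maps $\Omega\to\Omega$, and the same is true for the
inverses of the generators. By density, they are homeomorphisms and define a faithful action
of~$W$. The result follows from Section~\ref{subsec:Monoids}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Main} and~\ref{thm:Uniform}]
By Propositions~\ref{prop:WFP}, \ref{prop:Simple} and~\ref{prop:Rational}, the group $S_\K$
is finitely presented and simple, and it embeds into~$\R$. It contains $G$, hence $E$, and
hence every $\FA_\K(A)$ by Proposition~\ref{prop:Embed}. Given an automaton group, take $\K$
to be the set of simple groups that divide the transition monoids of its generators and
their inverses.
\end{proof}

\section{An Example}\label{sec:Example}

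Regard a single track $p$ as a power series in $\F[[t]]$. The maps $x\mapsto x+1$ and
$g\colon x\mapsto(1+t)x$ generate the lamplighter group, which is an automaton group that is
not finitely presented. Both maps are already affine if $\K=\{\mathbb{Z}/2\mathbb{Z}\}$. The
first is the gate $e_{p*}(\delta)$. The second adds $x_p^-$ to track $p$, and its inverse
adds the observable $\pi$ that gives the parity of the earlier digits on~$p$.

The map $g$ has infinite order, so it is not a gate. To write it in terms of gates, let
\[
\Phi_i(v)=\tau_i(v)\,e_i(1+z_i;v),
\]
which adds $v$ to track $i$ up to and including its first nonzero digit. Choose $y\in Z$.
Using the reserve $Z\setminus y$ on the right side, we have
\[
g^Z=\Phi_y(x_p+\pi)^{-1}\cdot e_{py}\,\Phi_p(x_y^-)\,e_{py}\cdot\Phi_y(x_p).
\]
From right to left, the three factors copy $p$ to $y$, perform $g$ while reading the history
from $y$, and erase the copy. The middle factor no longer needs the history of $p$ to decide
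what to add. Lemma~\ref{lem:Square} makes the same exchange for every letter of a relation at
once, which is what reduces that relation to the Steinberg relations.

\end{document}
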